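# How Much Wind Does a Windy Cliff Need?

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study a particle that diffuses isotropically in the half-plane $x>0$, is convected along $x$ with an odd velocity $v(y)$, and is absorbed at $x=0$. Redner and Krapivsky conjectured that its survival probability always decays as $t^{-1/4}$. We prove that $t^{-1/4}$ is an upper bound for every odd $v$, and give a necessary and sufficient condition for this order to be attained. When $yv(y)$ is eventually positive and nondecreasing, the condition is the convergence of $\int^\infty v\,e^{-\pi yv/2D}dy$. The borderline wind is therefore $v\approx(2D/\pi y)\ln\ln y$. When $yv(y)/D\to c$, we find the decay exponent exactly. It varies continuously from $1/2$ at $c=0$ to $1/4$ at $c=\infty$. For the original wind shear we prove sharp asymptotics and confirm the predicted dependence on the starting point.

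## I. Introduction

A particle diffuses with coefficient $D$ in the half-plane $x>0$ and dies when it touches the "cliff" $x=0$. In still air its survival probability $S(t)$ falls off as $t^{-1/2}$. Redner and Krapivsky [1] added a wind $v(y)\hat x$ with $v(y)=v_0\,\mathrm{sign}(y)$. Scaling arguments and lattice enumerations led them to the slower decay $t^{-1/4}$, which they conjectured for every odd $v$. Here we determine exactly which odd winds obey this law.

The relevant quantity is the local Péclet number $Pe(y)=yv(y)/D$. Our main result is that, when $Pe(y)$ is positive and nondecreasing at large $y$,

$$S(t)\asymp t^{-1/4}\quad\Longleftrightarrow\quad\int^\infty Pe(y)\,e^{-\pi Pe(y)/2}\,\frac{dy}{y}<\infty. \tag{1}$$

The symbol $\asymp$ means that the ratio stays between two positive constants. It is thus not enough for convection to dominate diffusion at large distances. For $Pe=\frac2\pi(\ln\ln y+\alpha\ln\ln\ln y)$, for instance, the law holds if and only if $\alpha>2$. If $Pe(y)$ has a finite limit $c>0$, the exponent itself changes. Then $S(t)=t^{-\theta+o(1)}$, where $\frac14<\theta<\frac12$ and

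$$\cos2\pi\theta=-\frac{e^{\pi c}I_-^2+I_+^2}{(e^{\pi c}+1)\,I_+I_-},\qquad I_\pm=\int_0^{\pi/2}(\cot\phi)^{2\theta}e^{\pm c\phi}\,d\phi. \tag{2}$$

The earlier exact results that we know of omit diffusion along $x$. In that setting Sinai [2] treated a lattice version of linear shear, and power-law winds were solved in [3–5]. The most general theory is that of Berger, Béthencourt and Tardif [6]. It gives sharp asymptotics for many transverse motions, provided that $v(y)$ has the sign of $y$ (see also [7]). Bray and Gonos argued by scaling that longitudinal diffusion is irrelevant for $v\propto y^\beta$ with $\beta>-1$ [4], a claim that we prove below. They later found that periodic winds give the exponent $1/2$, so the conjecture needs some hypothesis [8].

The proofs in [2,3,6,7] observe the particle when it visits $y=0$ and use the fact that $x$ is monotone between visits. As noted in [8], without monotonicity this misses trajectories that cross the cliff and come back before the next visit. Longitudinal diffusion always produces such trajectories. We show that a single expectation decides whether they change the order of $S(t)$.

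Section II defines the model. Section III proves the criterion for an arbitrary odd wind. Section IV solves the marginal shear $v\propto1/y$ and derives Eq. (2). Section V combines the two to prove Eq. (1), and then returns to the original wind shear. Section VI lists open questions.

## II. Odd Shear with Isotropic Diffusion

We choose the unit of time so that $D=1$. The position obeys

$$dX=v(Y)\,dt+\sqrt2\,dB,\qquad dY=\sqrt2\,dW, \tag{3}$$

where $B,W$ are independent Brownian motions and $v$ is odd, measurable and locally bounded. The particle starts at $(x,0)$ with $x>0$ and reaches the cliff at time $T$. Thus $S(t)=P_x(T>t)$, which is nondecreasing in $x$. The positive constants $C$ and $\epsilon$ may depend on $v$ and change from line to line. Standard facts about local times and excursions are taken from [9].

We use two kinds of trajectory segment, both defined with the cliff removed. A *flight* starts at $(0,y)$, $y>0$, and ends at the first time $\zeta$ at which $Y=0$. Its law is $P^y$, and we drop the superscript when $y=1$. It has displacement $\Delta=X_\zeta$, height $H=\max Y$, *fall* $m_1=-\min X$, and *rise* $m_2=X_\zeta-\min X$. Define

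$$a(x)=E\Big[1\wedge\frac{\Delta^2}{x^2}\Big],\qquad\Lambda(x)=a(x\vee1)^{-1/2},\qquad J=E[\Lambda(m_1)\Lambda(m_2)]. \tag{4}$$

Roughly, $\Lambda(x)^2$ is the number of flights needed to travel a distance $x$, and $J$ measures backtracking within a flight.

Since $a(x)$ decreases to zero and $x^2a(x)$ increases, $\Lambda\ge1$ is continuous, nondecreasing, unbounded and subadditive. Also $\Lambda(x+z)\le(1+z)\Lambda(x)$. Given $Y$, the displacement is Gaussian with variance $2\zeta$, and $P(\zeta>x^2)\asymp1/x$. Hence $a(x)\ge\epsilon/x$ for $x\ge1$.

Suppose that $U\ge0$ satisfies $P(U\ge x)\le Ca(x)$ for $x\ge1$, as $|\Delta|$ does. Then $P(\Lambda(U)>r)\le C/r^2$. Integrating over $r$, and doing the same with $P(H\ge y)=1/y$, we get for any event $\mathcal E$

$$E[\Lambda(U);\mathcal E]\le C\sqrt{P(\mathcal E)},\qquad E[\sqrt H;\mathcal E]\le2\sqrt{P(\mathcal E)}. \tag{5}$$

A *cycle* is the segment between $\tau_n$ and $\tau_{n+1}$, where $\tau_n$ is the inverse local time of $Y$ at $0$, normalized by $Ee^{-q\tau_1}=e^{-\sqrt q}$. Cycles are independent and identically distributed, and their characteristics carry a tilde. Because $v$ is odd, reflecting $Y$ and $B$ changes the sign of the increments of $X$. Reflecting $Y$ and reversing time shows that $X_{\tau_n-t}-X_{\tau_n}$ and $X_t-X_0$ have the same law on $[0,\tau_n]$, jointly with $\tau_n$.

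Cycles and flights are related as follows, for $x\ge1$.

* **(C1)** $\tilde a(x):=E[1\wedge\tilde\Delta^2/x^2]\asymp a(x)$.
* **(C2)** $\tilde J:=E[\Lambda(\tilde m_1)\Lambda(\tilde m_2)]$ is finite if and only if $J$ is.
* **(C3)** If $P(m_1\ge x)\le C/x$, then $P(\tilde m_1\ge x)\le Ca(x)$ and $P(\tilde m_1\wedge\tilde m_2\ge x)\le C/x+Ca(x)^2$.

To prove these, note that a cycle contains a Poisson number $M$ of excursions that reach $|y|=1$. An upper one is an ascent to height $1$ followed by an independent flight. A lower one has, in its $x$ motion, the law of an upper one run backward. Running backward exchanges fall and rise.

Delete the ascents and all the smaller excursions. What remains is a chain of $M$ independent flights, each run forward or backward. The deleted pieces lie in $|y|\le1$, and their total duration has all moments finite. They therefore change any increment of $X$ by at most a variable $\Omega$ that has all moments finite and is independent of the flights given $M$.

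The upper bound in (C1) follows by squaring $1\wedge|\tilde\Delta|/x\le\Omega/x+\sum_i1\wedge|\Delta_i|/x$. If the minimum of the chain lies in flight $j$, then $\Lambda(\tilde m_1)\Lambda(\tilde m_2)$ is at most

$$(1+\Omega)^2\Big(\Lambda(m_1^{(j)})+\sum_{i<j}\Lambda(|\Delta_i|)\Big)\Big(\Lambda(m_2^{(j)})+\sum_{i>j}\Lambda(|\Delta_i|)\Big),$$

with $m_1,m_2$ exchanged for a backward flight. Summing over $j$ and using independence gives $\tilde J\le CJ^2$. The converse bounds in (C1) and (C2) follow by restricting to $M=1$ and bounded $\Omega$.

Under the hypothesis of (C3), $m_1+m_2\le2m_1+|\Delta|$ has tail at most $Ca(x)$, which gives the first bound. If $\tilde m_1\wedge\tilde m_2\ge x$, then $\Omega\ge x/3$, or some flight has $m_1\ge x/3$, or two different flights have $m_1+m_2\ge x/3M$. This gives the second.

## III. Survival in an Arbitrary Odd Shear

**Result 1.** *Let $v$ be odd and $x>0$. If $J<\infty$, then $S(t)\asymp t^{-1/4}$. If $J=\infty$, then $S(t)=o(t^{-1/4})$.*

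### (a) The Embedded Random Walk

As in [2,3,6], consider the walk $Z_n=X_{\tau_n}$. Its step law is symmetric and continuous. Let $d_k$ be the depth of its $k$th record minimum, with $d_0=0$, and put $V(x)=\sum_kP(d_k<x)$. Classical fluctuation theory [10] says that $V$ is subadditive, that $EV(x+\tilde\Delta)=V(x)$ for $x>0$, and that

$$\sum_{n\ge0}E_x[F(Z_n);Z_0,\dots,Z_n>0]=\int_{[0,x)}V(dz)\int_{[0,\infty)}V(dz')\,F(x-z+z'). \tag{6}$$

By Pruitt's estimates [11], the mean number of steps needed to move farther than $x$ is $\asymp1/\tilde a(x)$. The probability of doing so within $n$ steps is at most $Cn\tilde a(x)$.

These facts give the random walk version of a known comparison [12],

$$V(x)\asymp\Lambda(x),\qquad x>0. \tag{7}$$

Indeed, by Eq. (6), the walk started at $x$ visits $(0,2x)$ between $V(x)^2$ and $2V(x)^2$ times on average before it becomes negative. This number is at least the mean time to move a distance $x/2$. It is at most twice the mean time to move a distance $2x$, because each such move from $(0,2x)$ is fatal with probability $1/2$.

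Let $\eta$ be the exit time of the walk from $(0,R)$, with $0<x<R\le R'$. We have

$$E_x\eta\le V(x)V(R),\qquad E_x[V(Z_\eta);Z_\eta>2R']\le C\,\frac{V(x)V(R)}{V(R')}. \tag{8}$$

The first bound comes from Eq. (6). For the second, the last step must exceed $R'$, so the left side is at most $2E_x\eta\cdot E[V(\tilde\Delta);\tilde\Delta>R']$, and Eq. (5) applies. Optional stopping gives $E_xV(Z_\eta)=V(x)$. Taking $V(R')/V(R)$ large but bounded in Eq. (8), we conclude that

$$\epsilon\,V(x)/V(R)\le P_x(Z_\eta\ge R)\le V(x)/V(R). \tag{9}$$

Now let $\mathbf e$ be an independent exponential time of rate $q$, and let $N$ be the number of cycles completed before it. Weighting a cycle by $e^{-q\tau_1}$ leaves a symmetric step law of mass $e^{-\sqrt q}$. By the Sparre Andersen theorem, the first $N$ steps set no record with probability $\kappa=(1-e^{-\sqrt q})^{1/2}\sim q^{1/4}$. Summing over the last record gives

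$$P_x(Z_0,\dots,Z_N>0)=\kappa V_q(x).$$

Here $V_q$ is defined like $V$, with a record at step $n$ weighted by $e^{-q\tau_n}$. Thus $V_q\uparrow V$ as $q\downarrow0$.

To obtain $\sigma_q(x)=P_x(T>\tau_N)$, we subtract the deaths that the walk misses:

$$\sigma_q(x)=\kappa V_q(x)-\sum_nE_x\big[e^{-q\tau_{n+1}}\kappa V_q(Z_{n+1});\ \tau_n<T\le\tau_{n+1}\big]. \tag{10}$$

By monotone convergence, $\sigma_q(x)/\kappa$ tends to

$$h(x)=V(x)-\sum_nE_x[V(Z_{n+1});\tau_n<T\le\tau_{n+1}]=\lim_nE_x[V(Z_n);T>\tau_n]. \tag{11}$$

The function $h$ is nondecreasing, $0\le h\le V$, and $h(x)=E_x[h(Z_1);T>\tau_1]$. Given $Y$, the noise $B$ can carry the particle arbitrarily far from the cliff in one cycle. Hence $h$ is either positive for all $x>0$ or identically zero.

We claim that

$$\epsilon\,h(x)\le\liminf_{t\to\infty}t^{1/4}S(t)\le\limsup_{t\to\infty}t^{1/4}S(t)\le C\,h(x). \tag{12}$$

The upper bound follows from $(1-e^{-1})S(t)\le\sigma_{1/t}(x)$. For the lower bound, put $U(t)=\sum_nP_x(T>\tau_n,\ \tau_n\le t)$. Its Laplace–Stieltjes transform is $\sigma_q/\kappa^2\sim h\,q^{-1/4}$, so Karamata's theorem gives $U(t)\sim h\,t^{1/4}/\Gamma(5/4)$. On the other hand, the renewal property gives

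$$U(2t)-U(t)\le S(t)\sum_{n\ge0}P(\tau_n\le t)\le C\sqrt t\,S(t).$$

This proves Eq. (12).

### (b) The Backtracking Criterion

It remains to show that $h>0$ exactly when $\tilde J<\infty$.

Suppose first that $\tilde J<\infty$. A cycle started at $z$ is fatal when $\tilde m_1\ge z$, and then $z+\tilde\Delta\le\tilde m_2$. Apply Eq. (6) with $F(z)=E[V(z+\tilde\Delta);\tilde m_1\ge z]$ to the sum in Eq. (11). This gives

$$V(x)-h(x)\le\int_{[0,x)}V(dz)\,E[V(\tilde m_1)V(\tilde m_2);\ \tilde m_1\ge x-z].$$

The integrand is bounded and tends to zero as $x-z\to\infty$. By subadditivity, intervals of fixed length have bounded $V$-measure. Since $V\to\infty$, it follows that

$$h(x)/V(x)\to1\qquad(x\to\infty). \tag{13}$$

In particular $h>0$.

Conversely, suppose that $h(x)>0$. Since $h(z)\le Eh(z+\tilde\Delta)$, optional stopping and Eqs. (8), (9) give

$$h(x)\le E_xh(Z_\eta)\le h(2R')\frac{V(x)}{V(R)}+C\,\frac{V(x)V(R)}{V(R')}.$$

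For large $R'$, choose $R$ so that $V(R')/V(R)$ is bounded, but large enough to make the last term smaller than $h(x)/2$. This shows that $h\ge\epsilon V$ on some half-line $[R_0,\infty)$.

Next we split the trajectory at its minimum, adapting an idea from [13]. Let $\mathcal E_n$ be the event that $n<N$ and that the minimum of $X$ on $[0,\tau_N]$ is attained only inside cycle $n+1$. These events are disjoint.

Given that cycle, the later trajectory must survive from the initial distance $\tilde m_2$. The earlier trajectory, read backward, must survive for $n$ cycles from the distance $\tilde m_1$. By the reversal symmetry and the identity $\sum_nE_z[e^{-q\tau_n};T>\tau_n]=\sigma_q(z)/\kappa^2$,

$$1\ge\sum_nP(\mathcal E_n)=\kappa^{-2}E\big[e^{-q\tau_1}\sigma_q(\tilde m_1)\sigma_q(\tilde m_2)\big].$$

Fatou's lemma yields $E[h(\tilde m_1)h(\tilde m_2)]\le1$. So the part of $\tilde J$ with $\tilde m_1\wedge\tilde m_2\ge R_0$ is finite. The remaining part is at most $CE\Lambda(|\tilde\Delta|+R_0)$, which is finite by Eq. (5). This proves Result 1.

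The criterion can fail even for a wind of constant speed whose bands widen in proportion to $|y|$. Take $v=\mathrm{sign}(y)\,\mathrm{sign}(\sin\ln|y|)$. Since $|v|\le1$, we have $\Lambda(x)\ge\epsilon x^{1/4}$. Let $R=e^{2\pi k}$. With probability at least $\epsilon/R$, a flight has $R\le H<e^{2\pi}R$ and lingers first in a headwind band and then in a tailwind band, long enough that $m_1,m_2\ge R^2$. Each large $k$ thus contributes a fixed positive amount to $J$, and $S(t)=o(t^{-1/4})$.

## IV. Survival in the Marginal Shear

For $0<p<1$ and $c>0$, set

$$I_\pm=\int_0^{\pi/2}(\cot\phi)^pe^{\pm c\phi}d\phi,\qquad\rho=\frac{I_-}{I_+},\qquad\delta(p)=\cos\pi p+\frac{e^{\pi c}\rho+\rho^{-1}}{e^{\pi c}+1}. \tag{14}$$

**Result 2.** *If $Pe(y)\to c\in[0,\infty]$ as $y\to\infty$, then $S(t)=t^{-\theta(c)+o(1)}$. Here $\theta(0)=1/2$ and $\theta(\infty)=1/4$. For $0<c<\infty$, the number $2\theta(c)$ is the only point of $(\frac12,1)$ at which $\delta$ changes sign. The function $\theta$ is continuous, and*

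$$\tfrac12-\theta(c)\sim\tfrac{\ln2}{2}\,c^2\quad(c\to0),\qquad\theta(c)-\tfrac14\sim\tfrac c\pi\,e^{-\pi c/2}\quad(c\to\infty). \tag{15}$$

This section treats finite $c$. The case $c=\infty$ is proved in Sec. V(a).

### (a) Homogeneous Solutions

We seek solutions of $u_{xx}+u_{yy}+(c/y)u_x=0$ that are homogeneous of degree $p$. With $z_\pm=\max(\pm z,0)$, define

$$u_\pm(x,y)=\int_0^\pi(x-y\cot\phi)_\pm^p\,e^{c\phi}\,d\phi. \tag{16}$$

These functions are continuous. For $y\ne0$, the substitution $x'=x-y\cot\phi$ writes them as superpositions of translates of $\partial_xe^{c\,\mathrm{arccot}(x/y)}$, which solves the equation. This kernel is, up to a constant, the hitting density of drifted hyperbolic Brownian motion [14].

We take $u=u_++A_+u_-$ for $y\ge0$ and $u=u_++A_-u_-$ for $y<0$. As $u_-(x,0)=0$ for $x\ge0$, this function is continuous, and it is positive on the axis $y=0$, $x>0$.

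To match the two halves, substitute $z=-y\cot\phi$ in Eq. (16) and let $y\downarrow0$. We use

$$\int_1^\infty\frac{(z-1)^p}{z^2}dz=\frac{\pi p}{\sin\pi p},\qquad\int_0^\infty\frac{(1+z)^p+(1-z)_+^p-2}{z^2}dz=-\pi p\cot\pi p.$$

The factor $e^{c\phi}$ tends to $1$ for $z<0$ and to $e^{\pi c}$ for $z>0$. Therefore

$$\frac{u(x,y)+u(x,-y)-2u(x,0)}{y}\to\frac{\pi p\,x^{p-1}}{\sin\pi p}\Big[A_++e^{\pi c}A_--(1+e^{\pi c})\cos\pi p\Big]. \tag{17}$$

The bracket vanishes for $A_+=\delta-e^{\pi c}\rho$ and $A_-=\delta-e^{-\pi c}/\rho$, and we make this choice. Since $u_\mp(0,\pm1)=I_+$ and $u_\pm(0,\pm1)=e^{\pi c}I_-$, the values on the cliff are

$$u(0,1)=\delta\,I_+,\qquad u(0,-1)=\delta\,e^{\pi c}I_-. \tag{18}$$

If $\delta<0$, the set $\{u>0\}$ thus lies in a cone $|y|\le Cx$. If $\delta>0$, then $u\ge\epsilon r^p$ on the closed half-plane, where $r$ is the distance to the origin. Indeed, in each quadrant either $A_\pm\ge0$ and $u\ge u_+>0$, or $A_\pm<0$ and $u$ increases with $x$.

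We now connect $u$ with the particle. Rescale lengths by $R$ and time by $R^2$. In terms of the occupation density $\ell_t^y$ of $Y$, the convective displacement becomes

$$\int_0^\infty Pe(Ry)\,(\ell_t^y-\ell_t^{-y})\,\frac{dy}{y}.$$

The function $Pe$ is bounded and $\ell$ is Hölder continuous in $y$. Fix $B$ and $W$, and let $R\to\infty$ with converging starting points. The paths then converge almost surely, uniformly on bounded time intervals. The limit is the scale-invariant Markov process with convective displacement $c\ \mathrm{p.v.}\!\int dt/Y$.

For this limit process, $u(X,Y)$ is a local martingale in $x>0$. To see this, put $\xi=x-c(y\ln|y|-y)$. Itô's formula for the principal value [15] gives $d\xi=\sqrt2\,dB-c\ln|Y|\,dY$. Writing $u=x^pf(s)$ with $s=y/x$, we have

$$(1+s^2)f''-[2(p-1)s+c]f'+[p(p-1)+cp/s]f=0.$$

The point $s=0$ is regular singular, with exponents $0$ and $1$. On its two sides we therefore have the differentiable expansions

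$$f=f(0)(1-cp\,s\ln|s|)+\gamma_\pm s+O(s^2\ln|s|).$$

The vanishing of Eq. (17) says that $\gamma_+=\gamma_-$. In the coordinates $(\xi,y)$, the $y$-derivative of $u$ is $u_y+c\ln|y|\,u_x$, which is then continuous across the axis. The second derivatives are $O(\ln^2|y|)$. Since $\ln^4|Y_t|$ is locally integrable in time, Itô's formula applies after mollification. Its drift term is $u_{xx}+u_{yy}+(c/y)u_x=0$.

### (b) The Decay Exponent

Suppose that $\delta(p)>0$. Start the limit process in $r\le1$ and shift it by one unit in $x$. Optional stopping shows that it reaches $r=K$ without entering $x<0$ with probability at most $CK^{-p}$. This event is closed under the convergence above.

Given $p'<p$, fix $K$ large. For all large $R$, the true particle then passes alive from radius $R$ to radius $KR$ with probability at most $K^{-p'}$. Iterating, it reaches radius $R$ alive with probability at most $CR^{-p'}$. The probability that $|Y|<t^{1/2-\epsilon}$ up to time $t$ is smaller than any power of $1/t$. Hence $S(t)\le t^{-p/2+o(1)}$.

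Suppose that $\delta(p)<0$. Start the limit process at $(1,0)$, and stop it when $u=0$ or $r=K$. It reaches $r=K$ inside the cone $|y|\le Cx$ with probability at least $\epsilon K^{-p}$. From there it crosses the axis alive, at a point $x>\epsilon K$, with probability at least $\epsilon$. This last bound follows from scaling, the full support of $B$, and compactness of the arc. The combined event is open under the convergence above.

Given $p'>p$, we can therefore fix a large $K'$ such that, for all large $R$, the true particle passes alive from $(R,0)$ to the axis beyond $K'R$ with probability at least $K'^{-p'}$. By iteration and monotonicity, it reaches the axis beyond $R$ with probability at least $\epsilon R^{-p'}$. By the same convergence, it then survives a further time $R^2$ with probability at least $\epsilon$. Hence $S(t)\ge t^{-p/2-o(1)}$.

For $c=0$, the same two arguments apply to $u=\mathrm{Re}\,(x+iy)^p$, with $p$ slightly below and slightly above $1$. They give $\theta=1/2$.

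For $c>0$, the two bounds show that no point with $\delta>0$ lies to the right of a point with $\delta<0$. Clearly $\delta(1/2)>0$. As $p\to1$, we have $I_\pm=(1-p)^{-1}+O(1)$, and

$$\delta(p)=-2(1-p)\tanh\frac{\pi c}2\int_0^{\pi/2}\cot\phi\,\sinh c\phi\,d\phi+O((1-p)^2)<0.$$

The analytic function $\delta$ thus changes sign exactly once, and the two bounds meet there. Continuity of $\theta$ follows from continuity of $\delta$ in $c$.

To obtain Eq. (15), first let $c\to0$ with $p=1-kc^2$. Since $\int_0^{\pi/2}\phi\cot\phi\,d\phi=\frac\pi2\ln2$, we find $\delta=\frac{\pi^2}2k(k-\ln2)c^4+o(c^4)$. Next let $c\to\infty$ with $p=\frac12+kce^{-\pi c/2}$. Laplace's method gives $\rho\sim2ce^{-\pi c/2}$, so $\delta=(2-\pi k+o(1))\,ce^{-\pi c/2}$. The signs change at $k=\ln2$ and $k=2/\pi$, respectively.

## V. Survival in a Strong Shear

In this section $v\ge0$ above some height $y_*\ge1$. Let $\Theta$ be the time that a flight spends below $y_*$. Its mean is bounded, uniformly in the starting height and under conditioning to reach any given height. Since $m_1\le\sqrt2\max_{t\le\zeta}|B_t|+C\Theta$, we have $P(m_1\ge x)\le C/x$. So (C3) applies, and Eq. (5) holds for $m_1$ and $m_2$.

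We need two estimates, valid for $y\ge y_*$ and all sufficiently large $b$, with constants independent of both:

$$Pe\ge b\text{ on }[y,\infty)\ \Longrightarrow\ P^y(\Delta\ge by/4)\ge\epsilon\ \text{ and }\ \Lambda(by)\le C\sqrt y, \tag{19}$$

$$|Pe|\le b\text{ on }(0,y]\ \Longrightarrow\ \Lambda(by)\ge\epsilon\sqrt y. \tag{20}$$

For Eq. (19), a flight from height $y$ spends a time $y^2$ in $[y,2y]$ with probability at least $\epsilon$, and gains at least $by/2$ there. It loses at most $C\Theta$ to headwinds, and $B_\zeta\ge0$ with conditional probability $1/2$. The same holds for a flight from height $1$ conditioned to reach $y$, an event of probability $1/y$. Hence $a(by/4)\ge\epsilon/y$.

For Eq. (20), let $Q_y=\int_0^\zeta\mathbf 1_{\{Y\le y\}}dt/Y$. The Green function of $Y$ killed at $0$ is $y'\wedge y''$. It gives $E^{y'}Q_y=y'(1+\ln(y/y'))$ for $y'\le y$, and Kac's moment formula yields

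$$EQ_y^2\le2\int_0^y\big(1+\ln(y/y')\big)\,dy'=4y. \tag{21}$$

Also $E[\zeta;H<y]\le y/2$. Thus $E[\Delta^2;H<y]\le Cb^2y$, and $a(by)\le C/y$.

### (a) Infinite Péclet Number

We complete the proof of Result 2. Let $Pe(y)\to\infty$. By Eq. (19), $xa(x)\to\infty$, so (C3) gives $P(\tilde m_1\wedge\tilde m_2\ge x)=o(V(x)^{-2})$.

Fix a large $K$ and choose $R$ with $KV(x)\le V(R)\le2KV(x)$. Start the walk at $2x$ and run it until it leaves $(x,x+R)$. By Eqs. (8) and (9), this takes at most $2KV(x)^2$ steps on average, and the exit is upward with probability at least $\epsilon/K$. If the particle dies on such a path, some cycle has $\tilde m_1\wedge\tilde m_2\ge x$. By Wald's identity, this has probability $o(1)$ as $x\to\infty$.

Each such stage multiplies $V$ by at least $K/2$ and succeeds with probability at least $\epsilon/2K$. As $K$ is arbitrary, the particle reaches a point of the axis with $V\ge r$ with probability at least $r^{-1-o(1)}$. By Pruitt's bound and (C3), it then survives $\epsilon r^2$ more cycles with probability at least $3/4$. With probability at least $3/4$, these cycles last a time of order $r^4$ or more. Hence $S(t)\ge t^{-1/4-o(1)}$, and Result 1 supplies the upper bound.

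### (b) The Integral Test

**Result 3.** *Let $c(y)$ be positive and nondecreasing for large $y$, and consider $\int^\infty c(y)e^{-\pi c(y)/2}dy/y$. If the integral converges, then $S(t)\asymp t^{-1/4}$ for every odd wind with $Pe\ge c$ at large $y$. If it diverges and $Pe=c$ at large $y$, then $S(t)=o(t^{-1/4})$.*

If $c$ is bounded, the integral diverges and Result 2 applies. So assume that $c(y)\to\infty$, and take $y_*$ large enough that the hypotheses hold above it.

Let $T_x$ be the first time that a flight reaches $X=-x$, and let $H_x$ be its greatest height after that time. Since $E^y\sqrt H=2\sqrt y$,

$$G(x):=E\big[\sqrt{Y_{T_x}};\,T_x<\zeta\big]=\tfrac12E\big[\sqrt{H_x};\,T_x<\zeta\big]. \tag{22}$$

The second form shows that $G$ is nonincreasing in $x$, and that it increases when the path $X$ is lowered.

Put $g(y)=E^y\Lambda(m_2)$. The rise of a flight with $m_1>x$ is determined after $T_x$, so

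$$J=\Lambda(1)g(1)+\int_1^\infty E[g(Y_{T_x});\,T_x<\zeta]\,d\Lambda(x).$$

Removing an initial piece of a flight cannot increase its rise. Thus $g(y)\le g(1)$ for $y\le1$. For $y\ge1$, Eq. (5) gives $g(y)/y\le E[\Lambda(m_2);H\ge y]\le C/\sqrt y$. Since $E\Lambda(m_1)<\infty$, we conclude that $J$ is finite if $\int_1^\infty G\,d\Lambda$ is. The converse holds whenever $g(y)\ge\epsilon\sqrt y$.

For the wind $v=b/y$, the function $G=G_b$ is explicit. Take $p=1/2$ and $c=b$ in Eq. (16). In the upper quadrant, $u_-/I_+$ vanishes on the axis, equals $\sqrt y$ on the cliff, and is at most $\sqrt y$. Optional stopping, dominated by $\sqrt H$, gives

$$G_b(x)=\frac1{I_+}\int_x^\infty\sqrt{z-x}\;\frac{e^{b\,\mathrm{arccot}\,z}}{1+z^2}\,dz\asymp\frac{b^{3/2}e^{-\pi b/2}}{\sqrt x},\qquad x\ge b\ge1. \tag{23}$$

We compare with this formula block by block. Define

$$y_j=\inf\{y\ge y_*:c(y)\ge j\},\qquad l_j=\ln(y_{j+1}/y_j),\qquad w_j=je^{-\pi j/2}.$$

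The integral in Result 3 converges exactly when $\sum w_jl_j$ does. Below, $j$ is large.

*Convergent case.* We have $v\ge j/y$ above $y_j$ and $v\ge-C/y$ below it. So $X$ lies above the path for the wind $j/y$, lowered by $(j+C)Q_{y_j}$. Split according to whether this shift exceeds $x/2$. Equations (5), (21) and (22) give

$$G(x)\le G_j(x/2)+Cj\sqrt{y_j}/x.$$

For $x\ge x_j:=y_je^{4j}$, the right side is at most $Cj^{3/2}e^{-\pi j/2}x^{-1/2}$. In the same range, $\Lambda(2x)\le C\sqrt{x/j}$ by Eq. (19). Hence $\int_x^{2x}G\,d\Lambda\le Cw_j$. It takes $O(1+l_j)$ such intervals to cover $[x_j,x_{j+1}]$. Therefore $\int G\,d\Lambda<\infty$ and $J<\infty$.

*Divergent case.* Apply Eqs. (19) and (20) with $b=c(y)$. They give $\Lambda(yc(y))\asymp\sqrt y$ for large $y$, and $g(y)\ge\epsilon\sqrt y$. Below $y_{j+1}$ we have $v\le(j+1)/y$. Discarding the flights with $H\ge y_{j+1}$, we get from Eqs. (5) and (22)

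$$G(x)\ge G_{j+1}(x)-y_{j+1}^{-1/2}.$$

On the range $2jy_j\le x\le y_{j+1}e^{-4j}$, it follows that

$$G(x)\ge\epsilon j^{3/2}e^{-\pi j/2}x^{-1/2},\qquad\Lambda(x)\asymp\sqrt{x/j}.$$

For a fixed large $K$, each interval $[x,Kx]$ in this range thus contributes at least $\epsilon w_j$ to $\int G\,d\Lambda$. The range contains at least $(l_j-Cj)/\ln K$ disjoint such intervals, and different $j$ give disjoint ranges. Since $\sum jw_j<\infty$, we obtain $J=\infty$. Result 1 completes the proof.

### (c) Power-Law Shear and Wind Shear

**Result 4.** *If $v(y)\sim v_0y^\beta$ as $y\to\infty$, with $v_0>0$ and $\beta>-1$, then*

$$S(t)\sim\frac{\pi_\beta\,h(x)}{\Gamma(3/4)}\,t^{-1/4},\qquad h(x)>0. \tag{24}$$

*Here $\pi_\beta\ge1/2$ is the probability that $X^\beta_t=\int_0^t\mathrm{sign}(Y)|Y|^\beta dt'$ is above its running minimum at time $1$. For $v=\mathrm{sign}(y)$, we have $h(x)\asymp\min(x,x^{1/4})$.*

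Positivity of $h$ follows from Result 3. Let $\mathcal R_q=Z_N-\min_{n\le N}Z_n$, and let $\mathcal F_q$ be the fall of $X$ during $[\tau_N,\mathbf e]$. By the Wiener–Hopf decomposition, these two variables and $\min_{n\le N}Z_n$ are independent. Hence $\psi_q(x)=P_x(Z_0,\dots,Z_N>0,\ Z_N>\mathcal F_q)$ satisfies

$$\kappa V_q(x)\,P(\mathcal R_q\ge\mathcal F_q)\le\psi_q(x)\le\kappa V_q(x)\,P(\mathcal R_q+x>\mathcal F_q).$$

Rescale time by $1/q$ and $X$ by $q^{-1-\beta/2}$. The rescaled wind converges locally in $L^1$, the longitudinal noise vanishes, and the $\tau_n$ become dense in the zero set of $Y$. By the occupation formula, $X$ converges to a multiple of $X^\beta$, which is monotone between zeros of $Y$. So $(\mathcal R_q,\mathcal F_q)$ converges to an independent pair $(\mathcal R,\mathcal F)$, namely the rise of the limit up to the last zero and its fall afterwards.

The variable $\mathcal R$ is positive almost surely, by time reversal and Blumenthal's zero–one law. It has no atoms, by Brownian scaling with respect to the last zero. Both probabilities above therefore tend to $P(\mathcal R>\mathcal F)=\pi_\beta$.

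Equation (10) remains true with $P_x(T>\mathbf e)$ in place of $\sigma_q$ and $\psi_q$ in place of $\kappa V_q$. Dominated convergence gives $P_x(T>\mathbf e)\sim\pi_\beta h(x)q^{1/4}$. Since $S$ is monotone, the Tauberian theorem gives Eq. (24).

Now let $v=\mathrm{sign}(y)$. Equations (13), (19) and (20) give $h\asymp x^{1/4}$ for $x\ge1$. For $x\le1$, bound $X$ between the processes $x+\sqrt2B_t\pm t$, which are independent of $\tau_1$. The lower process gives

$$h(x)\ge h(1)\,P_x(Z_1\ge1,\ T>\tau_1)\ge\epsilon x.$$

The upper process survives to time $t$ with probability at most $Cx(1+t^{-1/2})$. Its mean position, counted as zero after absorption, is at most $Cx(1+t)$. By Hölder's inequality and $V(z)\le C(1+z^{1/4})$, we get $h(x)\le Cx\,E[\tau_1^{-1/2}+\tau_1^{1/4}]\le Cx$.

In physical units, the amplitude of $t^{-1/4}$ is thus of order $(x/v_0)^{1/4}$ for $xv_0/D\ge1$, and of order $xv_0^{1/2}D^{-3/4}$ for $xv_0/D\le1$. These are the two forms predicted in [1].

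## VI. Discussion

With isotropic diffusion, no odd wind produces a decay slower than $t^{-1/4}$, and this order is attained exactly when $J<\infty$. For winds with a monotone Péclet number there are three regimes. A finite limit $c$ gives the exponent $\theta(c)$, which takes every value between $1/4$ and $1/2$. An infinite limit gives the exponent $1/4$, but $t^{1/4}S(t)$ still tends to zero if the integral in Eq. (1) diverges. If the integral converges, the conjectured law holds.

Equations (1) and (15) were derived separately, and they agree. Up to constants, the integral in Eq. (1) is $\int[\theta(Pe(y))-\frac14]\,dy/y$. This suggests that in the intermediate regime

$$\ln\big[t^{1/4}S(t)\big]\sim-\frac2\pi\int^{\sqrt{Dt}}Pe(y)\,e^{-\pi Pe(y)/2}\,\frac{dy}y.$$

We have not proved this refinement. We have also not shown that $\theta(c)$ is monotone, or evaluated $h(x)$ in closed form for the wind shear. For winds with infinitely many sign changes, Result 1 characterizes when the $t^{-1/4}$ law holds, but it does not give the decay rate when the law fails.
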